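\documentclass[12pt]{amsart}
\usepackage{amssymb}
\parskip=\medskipamount

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hol}{Hol}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Generators of nonlinear semigroups]{Generators of nonlinear semigroups and the converse to the Chernoff product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
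\subjclass[2020]{Primary 47H20; Secondary 46G20, 47D06, 46L53}

\begin{document}

\begin{abstract}
We prove that every strongly continuous semigroup of holomorphic self-maps of a bounded domain in a Banach space has a densely defined generator. Iterates of holomorphic maps converge to such a semigroup if and only if their difference quotients converge to the generator in the sense of graphs. This gives a general converse to the Chernoff product formula, of the kind suggested by Anshelevich and Williams in their work on monotone convolution. Nothing is assumed about the geometry of the Banach space, and both results hold for real semigroups with uniformly Lipschitz derivatives. On bounded convex domains we obtain holomorphic versions of the Hille--Yosida and Trotter--Kato theorems, with necessary and sufficient conditions.
\end{abstract}

\maketitle

\section{Introduction}

Most of this article concerns limits of iterated maps. We begin with a consequence in which no iteration appears. A \emph{semiflow} on an open subset $U$ of a Banach space $X$ is a family $\set{\varphi_t : t \geq 0}$ of self-maps of $U$ such that
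\[
\varphi_0 = \id, \qquad \varphi_{s+t} = \varphi_s \circ \varphi_t,
\]
and $t \mapsto \varphi_t(x)$ is continuous for each $x$. Its \emph{generator} is the map
\[
A x = \lim_{t \downarrow 0} \frac{\varphi_t(x) - x}{t},
\]
defined on the set $\dom A$ of those $x \in U$ for which the limit exists in norm. The semiflow is \emph{holomorphic} if every $\varphi_t$ is. Let $\Omega$ be a bounded convex domain in a complex Banach space $X$.

\begin{theorem}[Reich and Shoikhet \cite{RS96,RS05}]
A bounded holomorphic map $A : \Omega \rightarrow X$ generates a holomorphic semiflow if and only if for all $\lambda > 0$ and $x \in \Omega$, the equation $y - \lambda A y = x$ has a unique solution $y \in \Omega$, and this solution is holomorphic in $x$.
\end{theorem}

The semiflows in this theorem are the analogues of norm continuous linear semigroups. We describe all the holomorphic semiflows.

\begin{corollary}
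\label{Cor:HY}
A map $A : \dom A \rightarrow X$ with $\dom A \subset \Omega$ is the generator of a holomorphic semiflow on $\Omega$ if and only if
\begin{enumerate}
\item $\dom A$ is dense in $\Omega$, and
\item for all $\lambda > 0$ and $x \in \Omega$, the equation $y - \lambda A y = x$ has a unique solution $y = J_\lambda(x)$ in $\dom A$, and $J_\lambda$ is holomorphic.
\end{enumerate}
The semiflow is unique, and $\varphi_t(x) = \lim_{N \rightarrow \infty} J_{t/N}^{N}(x)$.
\end{corollary}

Here and below, powers of maps are iterates. We derive the corollary from a limit theorem, whose model comes from non-commutative probability.

Bercovici and Pata \cite{BP99} showed that the classical, free and Boolean convolution powers of a sequence of measures converge simultaneously. Anshelevich and Williams \cite{AW14} added monotone convolution to this list. (See \cite{SH26} for a repair of one of their lemmas and for Khintchine's theorem in this setting, and \cite{AW16} for operator-valued distributions.) Their theorem concerns holomorphic self-maps $g_n$ of the upper half-plane with $g_n(iy)/(iy) \rightarrow 1$ as $y \rightarrow \infty$. It says that $g_n^{k_n}$ converges to the time-one map of a semiflow in this class precisely when $k_n(g_n - \id)$ converges to its generator. One implication is the Chernoff product formula, applied to composition operators. The other is a converse to that formula, and they suggested that such a converse should be available for holomorphic composition operators in greater generality.

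A general converse needs two adjustments. First, convergence at a single time is not enough. The maps $g_n(z) = z$ and $g_n(z) = e^{2 \pi i/n} z$ of the disk have the same $n$th power. So we ask for convergence at all times, and do not recover the single-time statement of \cite{AW14}. Second, even for linear maps the difference quotients need not converge pointwise on $\dom A$ \cite{Che74}. The appropriate notion is the convergence of their graphs \cite{Kur69}. The main obstacle remains after these adjustments. The statement refers to a generator, and it is not clear that $\dom A$ contains a single point. The linear proof of this fact averages an orbit, and a nonlinear map does not commute with averages.

For semigroups of nonlinear contractions this problem has a long history. K\=omura \cite{Kom69} proved that in a Hilbert space the generator is densely defined. Baillon \cite{Bai78} and Reich \cite{Rei80,Rei81} extended this result, and the converse to the approximation theorem, to spaces with sufficiently smooth norms. In general Banach spaces the theory breaks down. Webb \cite{Web70} and Crandall and Liggett \cite{CL71a} found contraction semigroups whose generators have non-dense and empty domains, and the resolvents on which K\=omura's method rests need not converge \cite{CL71b}. Dorroh and Neuberger \cite{DN96} avoid the difficulty by taking the generator of the composition operators in place of $A$.

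Less is known when the smoothness is imposed on the maps rather than on the norm. In finite dimensions the generator is defined everywhere \cite{BM45,BP78,Aba92}. The same holds for holomorphic semiflows which are continuous at $t = 0$ uniformly on balls \cite{RS96}. Strongly continuous semigroups of holomorphic isometries of special domains were studied by Vesentini \cite{Ves87} and Stach\'o \cite{Sta17}, and analytic group actions near a fixed point by Flato, Pinczon and Simon \cite{FPS77}. The theory of smooth semiflows and their product formulas \cite{CM74,Mar73} takes a densely defined generator as a hypothesis. For a general holomorphic or smooth semiflow on a Banach space, we know of no earlier result which shows that $\dom A$ is non-empty.

Our main theorem is the following. A semiflow is \emph{regular}, and a sequence $(g_n, k_n)$ is \emph{stable}, if on bounded time intervals the derivatives of $\varphi_t$, respectively of $g_n^{\fl{t k_n}}$, are locally uniformly bounded and Lipschitz (Definition~\ref{Defn:Scheme}). By the Cauchy estimates, \emph{both conditions are automatic for holomorphic self-maps of a bounded domain}, convex or not.

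\begin{theorem}
\label{Thm:Main}
Let $\varphi$ be a regular semiflow on an open subset $U$ of a real or complex Banach space. Its generator $A$ is closed and densely defined, and generates no other regular semiflow. If $g_n : U \rightarrow U$, $k_n \rightarrow \infty$, and $(g_n, k_n)$ is stable, the following are equivalent:
\begin{enumerate}
\item For each $x \in U$, $g_n^{\fl{t k_n}}(x) \rightarrow \varphi_t(x)$ uniformly for $t$ in bounded intervals;
\item For each $y \in \dom A$ there are $y_n \rightarrow y$ with $k_n (g_n(y_n) - y_n) \rightarrow A y$;
\item The preceding statement holds for all $y$ in some $\varphi$-invariant subset of $\dom A$ which is dense in $U$.
\end{enumerate}
\end{theorem}

The essential assertions are the density of $\dom A$ and the implication from (a) to (b). As a consequence, every continuous one-parameter group of $C^2$ diffeomorphisms of $U$ has a densely defined generator, with no uniformity assumed (Corollary~\ref{Cor:Groups}).

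The proof rests on one identity. If $y - \lambda A y = x$, then integration by parts along the orbit of $y$ gives, formally,
\begin{equation}
\label{Eq:Key}
y = M(y) + DM(y)(x - y), \qquad \text{where } M(y) = \int_0^\infty e^{-s} \varphi_{\lambda s}(y) \,ds.
\end{equation}
The generator has disappeared from this equation. Moreover, the first order terms cancel when its right-hand side is differentiated in $y$, so that it is a strict contraction near $x$. Following K\=omura, we solve the resolvent equations for the difference quotients. Their solutions satisfy \eqref{Eq:Key} approximately, and therefore converge.

On a convex domain the resolvents are defined globally, and we can drop the assumption that the limiting semiflow is given in advance. Theorem~\ref{Thm:Convex} states that convergence of the iterates, of the difference quotients, and of the resolvents are all equivalent. This has the same shape as the Bercovici--Pata correspondence. Indeed, for a generator $\Phi$ on the half-plane as in \cite{AW14}, the time-one map, $\id + \Phi$, and $(\id - \Phi)^{-1}$ are the reciprocal Cauchy transforms of the corresponding monotone, Boolean and free infinitely divisible laws (see also \cite{HSS24}).

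Section~2 contains the basic estimates and the direct half of the product formula. In Section~3 we construct local resolvents and prove Theorem~\ref{Thm:Main}. Section~4 treats convex domains and contains the proof of Corollary~\ref{Cor:HY}.

\section{Preliminaries}

\subsection{Regular maps}

We write $\abs{\cdot}$ for the norm of $X$, and $B(x,r)$ and $\overline{B}(x,r)$ for open and closed balls. Let $L \geq 1$. A map $f : U \rightarrow X$ is \emph{$L$-regular} on a convex set $B \subset U$ if it is Fr\'echet differentiable at the points of $B$, and
\[
\norm{Df(y)} \leq L, \qquad \norm{Df(y) - Df(z)} \leq L \abs{y - z}, \qquad y, z \in B.
\]
A family of maps is \emph{regular at $x$} if, for some $L$ and some ball around $x$, all its members are $L$-regular on that ball.

\begin{lemma}
\label{Lemma:Basic}
Let $f$ be $L$-regular on $B$, let $a, b, x \in B$, and $0 \leq \theta \leq 1$.
\begin{enumerate}
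\item $\abs{f(b) - f(a)} \leq L \abs{b - a}$ and $\abs{f(b) - f(a) - Df(a)(b-a)} \leq \frac{L}{2} \abs{b-a}^2$.
\item $\abs{f(\theta a + (1-\theta) x) - \theta f(a) - (1 - \theta) f(x)} \leq \frac{L}{2} \theta (1 - \theta) \abs{a - x}^2$.
\item If $\abs{a - x}, \abs{b - x} \leq r$, then
\[
\abs{f(\theta a + (1-\theta) x) - f(\theta b + (1-\theta) x) - \theta (f(a) - f(b))} \leq L \theta (1 - \theta) r \abs{a - b}.
\]
\item A pointwise limit of $L$-regular maps on an open ball is $L$-regular there, and the derivatives converge strongly.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Taylor's formula, and (b) follows by expanding $f(a)$ and $f(x)$ around $\theta a + (1 - \theta) x$. The derivative of $c \mapsto f(\theta c + (1-\theta) x) - \theta f(c)$ has norm at most $L \theta (1-\theta) \abs{c - x}$, which gives (c). By (a), for small $s > 0$,
\begin{equation}
\label{Eq:Quotient}
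\abs{Df(y) w - \frac{f(y + s w) - f(y)}{s}} \leq \frac{L s}{2} \abs{w}^2.
\end{equation}
So the derivatives in (d) converge strongly. The bounds in (a) and in the definition of regularity then pass to the limit.
\end{proof}

\subsection{Semiflows and schemes}

\begin{definition}
\label{Defn:Scheme}
A semiflow is \emph{regular} if for every $T > 0$, the family $\set{\varphi_t : t \leq T}$ is regular at every point of $U$.

A \emph{scheme} is a sequence of maps $g_n : U \rightarrow U$ together with positive numbers $k_n \rightarrow \infty$. We denote
\[
h_n = 1/k_n, \qquad A_n = k_n (g_n - \id).
\]
The scheme is \emph{stable} if for every $T > 0$, the family $\set{g_n^j : n \geq 1, \ j h_n \leq T}$ is regular at every point of $U$. It \emph{converges} to a semiflow $\varphi$ if statement (a) of Theorem~\ref{Thm:Main} holds. Its \emph{graph limit} is
\[
\mc{G} = \set{(y, v) \in U \times X : y_n \rightarrow y \text{ and } A_n y_n \rightarrow v \text{ for some } y_n \in U}.
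\]
\end{definition}

If $\varphi$ is regular, then $g_n = \varphi_{1/n}$, $k_n = n$ is a stable scheme converging to $\varphi$. We call it the \emph{exact scheme}. Conversely, if a stable scheme converges to $\varphi$, then $\varphi$ is regular by Lemma~\ref{Lemma:Basic}(d). In this case \eqref{Eq:Quotient} shows that $t \mapsto D\varphi_t(y) w$ is continuous, and that
\begin{equation}
\label{Eq:Derivatives}
Dg_n^{\fl{t/h_n}}(y) w \rightarrow D\varphi_t(y) w
\end{equation}
uniformly for $t$ in bounded intervals, for all $y \in U$ and $w \in X$.

\begin{lemma}
\label{Lemma:Closed}
Suppose a stable scheme converges to $\varphi$, and $(y, v) \in \mc{G}$. Then
\begin{equation}
\label{Eq:Integral}
\varphi_t(y) = y + \int_0^t D\varphi_s(y) v \,ds, \qquad t \geq 0.
\end{equation}
In particular, $y \in \dom A$ and $A y = v$.
\end{lemma}

\begin{proof}
Let $y_n \rightarrow y$ and $v_n = A_n y_n \rightarrow v$, so that $g_n(y_n) = y_n + h_n v_n$. By Lemma~\ref{Lemma:Basic}(a), uniformly for $j h_n \leq t$,
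\[
g_n^{j+1}(y_n) - g_n^j(y_n) = h_n Dg_n^j(y_n) v_n + O(h_n^2) = h_n Dg_n^j(y) v + o(h_n).
\]
Sum over $j < \fl{t/h_n}$ and use \eqref{Eq:Derivatives}. The integrand in \eqref{Eq:Integral} is continuous and equals $v$ at $s = 0$, which gives the last statement.
\end{proof}

\begin{corollary}
\label{Cor:Orbits}
Let $\varphi$ be regular. The graph of $A$ is closed in $U \times X$. If $y \in \dom A$, the orbit $u(t) = \varphi_t(y)$ is continuously differentiable, lies in $\dom A$, and satisfies $u'(t) = A u(t) = D\varphi_t(y) A y$.
\end{corollary}

\begin{proof}
The pair $(y, A y)$ lies in the graph limit of the exact scheme, with $y_n = y$. So the graph of $A$ is the set of pairs satisfying \eqref{Eq:Integral}. This set is closed by regularity, and the other statements follow by differentiating \eqref{Eq:Integral}.
\end{proof}

\subsection{Chernoff product formula}

Nonlinear versions of the product formula go back to \cite{BP72,Mar73}. We need one whose hypothesis involves only the graph limit.

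\begin{proposition}
\label{Prop:Chernoff}
Let $\varphi$ be a regular semiflow, and $\mc{D} \subset \dom A$ a $\varphi$-invariant set which is dense in $U$. If the graph limit of a stable scheme contains $(y, A y)$ for all $y \in \mc{D}$, then the scheme converges to $\varphi$.
\end{proposition}

\begin{proof}
By stability and regularity, it suffices to prove convergence at a point $y \in \mc{D}$. Fix $T$, and let $u(s) = \varphi_s(y)$ and $V = 1 + \max_{s \leq T} \abs{u'(s)}$. We omit the index $n$ from $g_n$ and $h_n$, and take $n$ large. By compactness, there are $\rho$ and $L$ such that the maps $g^j$, $j h \leq T + 2$, are $L$-regular on every ball $B(u(s), \rho)$, $s \leq T$.

The distance from a point of $\mc{G}$ to the graph of $A_n$ tends to zero. These distance functions are $1$-Lipschitz, so the convergence is uniform on the compact set $\set{(u(s), u'(s)) : s \leq T}$. Hence there are $\eta_n \rightarrow 0$ and points $y_n(s)$ with
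\[
\abs{y_n(s) - u(s)} + \abs{A_n y_n(s) - u'(s)} \leq \eta_n, \qquad 0 \leq s \leq T.
\]

Fix $0 < \lambda < 1$, let $m = \lceil \lambda/h \rceil$, and average the iterates:
\[
\Psi_i = \frac{1}{m} \sum_{j=0}^{m-1} g^{i+j}, \qquad i h \leq T.
\]
These maps are $L$-regular on the same balls, and $\Psi_{i+1} = \Psi_i \circ g$. The difference $\Psi_{i+1} - \Psi_i = (g^{i+m} - g^i)/m$ has Lipschitz constant at most $2 L h/\lambda$ on each ball. Therefore, writing $z = y_n(s)$,
\[
\begin{split}
\Psi_{i+1}(u(s)) - \Psi_i(u(s))
& = \Psi_i(z + h A_n z) - \Psi_i(z) + O(h \eta_n/\lambda) \\
& = h \, D\Psi_i(u(s)) u'(s) + o(h) \\
& = \Psi_i(u(s+h)) - \Psi_i(u(s)) + o(h),
\end{split}
\]
uniformly for $(i+1) h \leq T$ and $s + h \leq T$. Thus $\Psi_{i+1}(u(s)) - \Psi_i(u(s+h)) = o(h)$. Telescoping gives
\[
\max_{N h \leq T} \abs{\Psi_N(y) - \Psi_0(u(N h))} \rightarrow 0.
\]

It remains to remove the averaging. With $z$ as above, $\abs{g^{j+1}(z) - g^j(z)} \leq L h V$, and so
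\[
\abs{\Psi_i(u(s)) - g^i(u(s))} \leq 2 L \eta_n + L V \lambda.
\]
It follows that $\limsup_n \max_{N h \leq T} \abs{g^N(y) - u(N h)} \leq 2 L V \lambda$. Since $\lambda$ is arbitrary and $u$ is continuous, the proof is complete.
\end{proof}

\section{Limit theorems for regular semiflows}

For $\theta = \lambda/(\lambda + h_n)$, the resolvent equation $y - \lambda A_n y = x$ is the same as
\begin{equation}
\label{Eq:Discrete}
y = \theta g_n(y) + (1 - \theta) x.
\end{equation}
We first solve this equation in a ball whose size does not depend on $n$. The right-hand side need not be a contraction for the norm. It becomes one for a metric built from the iterates, as in the usual renorming of a bounded linear semigroup.

\begin{lemma}
\label{Lemma:Existence}
Let $g : U \rightarrow U$, $\frac{1}{2} \leq \theta < 1$ and $N \geq 1$. Suppose that the maps $g^j$, $0 \leq j \leq N+1$, are $L$-regular on $B(x, \rho) \subset U$, and that
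\[
\theta^{N/2} L \leq \frac{1}{2}, \qquad 0 < r < \frac{\rho}{2}, \qquad L r \leq \frac{1}{4}, \qquad \max_{j \leq N+1} \abs{g^j(x) - x} \leq \frac{r}{4}.
\]
Then the map $\Gamma(y) = \theta g(y) + (1 - \theta) x$ has a fixed point in $\overline{B}(x, r)$.
\end{lemma}

\begin{proof}
Let $\kappa = \sqrt{\theta}$, and note that $1 - \theta \leq 2 (1 - \kappa)$. The set
\[
S = \set{y \in \overline{B}(x, r) : \kappa^j \abs{g^j(y) - x} \leq r \text{ for } 0 \leq j \leq N}
\]
is closed and contains $x$. For $y \in S$ the defining inequality holds for $j = N+1$ as well, because
\[
\kappa^{N+1} \abs{g^{N+1}(y) - x} \leq \kappa^N (L r + r/4) \leq r.
\]
Also $\abs{g(y) - x} \leq r/\kappa \leq \sqrt{2}\, r < \rho$. Apply Lemma~\ref{Lemma:Basic}(b) with $f = g^j$ and $a = g(y)$. For $j \leq N$ we obtain
\[
\begin{split}
\kappa^j \abs{g^j(\Gamma y) - x}
& \leq \theta \kappa^j \abs{g^{j+1}(y) - x} + (1 - \theta) \abs{g^j(x) - x} + (1 - \theta) L r^2 \\
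& \leq \kappa r + (1 - \theta) \frac{r}{2} \leq r.
\end{split}
\]
Hence $\Gamma(S) \subset S$.

Define a metric on $S$ by
\[
\Delta(y, z) = \max_{0 \leq j \leq N} \kappa^j \abs{g^j(y) - g^j(z)}.
\]
Then $\abs{y - z} \leq \Delta(y,z) \leq L \abs{y - z}$, so $(S, \Delta)$ is complete. Since $\kappa^{N+1} L \leq 1$, the maximum does not change if $j = N+1$ is included. By Lemma~\ref{Lemma:Basic}(c) with $a = g(y)$ and $b = g(z)$, for $j \leq N$,
\[
\begin{split}
\kappa^j \abs{g^j(\Gamma y) - g^j(\Gamma z)}
& \leq \theta \kappa^j \abs{g^{j+1}(y) - g^{j+1}(z)} + \sqrt{2}\, L r \, \theta (1 - \theta) \abs{g(y) - g(z)} \\
& \leq \left( \kappa + 2 \sqrt{2}\, L r (1 - \kappa) \right) \Delta(y, z).
\end{split}
\]
As $2 \sqrt{2}\, L r < 1$, the map $\Gamma$ is a strict contraction of $(S, \Delta)$.
\end{proof}

The next proposition is the central step. It uses a truncated form of \eqref{Eq:Key}.

\begin{proposition}
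\label{Prop:Resolvent}
Suppose a stable scheme converges to $\varphi$, and let $x_0 \in U$. For every sufficiently small $r > 0$ there are $0 < \eta < r$ and $\lambda_0 > 0$ with the following properties. If $\abs{x - x_0} \leq \eta$ and $0 < \lambda \leq \lambda_0$, then
\begin{enumerate}
\item there is exactly one $y \in \dom A \cap \overline{B}(x, r)$ with $y - \lambda A y = x$;
\item there are $y_n \rightarrow y$ such that $y_n - \lambda A_n y_n = x$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\rho$ and $L$ so that the maps $g_n^j$, $j h_n \leq 1$, are $L$-regular on $B(x_0, 2 \rho) \subset U$. The same is then true of $\varphi_t$, $t \leq 1$. Let $r < \rho/2$ and $L r \leq 1/4$. Put
\[
K = 2 \log(4 L), \qquad \eta = \frac{r}{16 L},
\]
and choose $\lambda_0$ so that $2 K \lambda_0 \leq 1$ and $\abs{\varphi_t(x_0) - x_0} \leq r/16$ for $t \leq 2 K \lambda_0$. For $x$ and $\lambda$ as in the statement,
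\begin{equation}
\label{Eq:Displacement}
\abs{\varphi_t(x) - x} \leq \frac{3 r}{16}, \qquad 0 \leq t \leq 2 K \lambda.
\end{equation}
Denote
\[
m = \frac{\lambda}{h_n}, \qquad \theta = \frac{m}{1 + m}, \qquad N = \fl{K m},
\]
all of which depend on $n$. Then $\theta^N \rightarrow e^{-K}$, and so $\theta^{N/2} L \rightarrow 1/4$. By \eqref{Eq:Displacement} and the convergence of the scheme, Lemma~\ref{Lemma:Existence} applies to $g_n$ for large $n$. It provides solutions $y_n \in \overline{B}(x, r)$ of \eqref{Eq:Discrete}. We will show that they converge.

Let
\[
M_n = (1 - \theta) \sum_{j=0}^{N-1} \theta^j g_n^j.
\]
This map is $L$-regular on $B(x, \rho)$. For $z \in \overline{B}(x, r)$, define
\[
\Theta_n(z) = \theta^N g_n^N(z) + M_n(z) + DM_n(z)(x - z).
\]

We first check that $y_n$ is almost fixed by $\Theta_n$. The definition of $M_n$ gives $M_n - \theta M_n \circ g_n = (1 - \theta)(\id - \theta^N g_n^N)$, that is,
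\[
\id = \theta^N g_n^N + M_n - m (M_n \circ g_n - M_n).
\]
Evaluate this at $y_n$, where $g_n(y_n) = y_n + (y_n - x)/m$. By Lemma~\ref{Lemma:Basic}(a),
\begin{equation}
\label{Eq:Almost}
\abs{y_n - \Theta_n(y_n)} \leq \frac{L r^2}{2 m} \rightarrow 0.
\end{equation}

Next, for $z, w \in \overline{B}(x, r)$,
\[
\begin{split}
\Theta_n(z) - \Theta_n(w)
& = \theta^N \left( g_n^N(z) - g_n^N(w) \right) + \left( M_n(z) - M_n(w) - DM_n(w)(z - w) \right) \\
& \quad + \left( DM_n(z) - DM_n(w) \right)(x - z).
\end{split}
\]
For large $n$, $\theta^N L \leq 1/4$. Each of the other two terms has norm at most $L r \abs{z - w}$. Thus
\begin{equation}
\label{Eq:Contraction}
\abs{\Theta_n(z) - \Theta_n(w)} \leq \frac{3}{4} \abs{z - w}.
\end{equation}

We have $M_n = \int_0^{N/m} \theta^{\fl{m s} + 1} g_n^{\fl{m s}} \,ds$, and $\theta^{\fl{m s} + 1} \rightarrow e^{-s}$ uniformly on $[0,K]$. By the convergence of the scheme and \eqref{Eq:Derivatives}, the maps $\Theta_n$ converge pointwise on $\overline{B}(x,r)$ to
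\[
\Theta(z) = e^{-K} \varphi_{K \lambda}(z) + \int_0^K e^{-s} \left( \varphi_{\lambda s}(z) + D\varphi_{\lambda s}(z)(x - z) \right) ds.
\]
So $\Theta$ also satisfies \eqref{Eq:Contraction}. The point $\Theta(x)$ is an average of the points $\varphi_t(x)$, $t \leq K \lambda$, and \eqref{Eq:Displacement} gives $\abs{\Theta(x) - x} \leq r/4$. Therefore $\Theta$ maps $\overline{B}(x, r)$ into itself, and has a unique fixed point $y$ there. Now
\[
\abs{y_n - y} \leq \abs{y_n - \Theta_n(y_n)} + \frac{3}{4} \abs{y_n - y} + \abs{\Theta_n(y) - \Theta(y)},
\]
and by \eqref{Eq:Almost}, $y_n \rightarrow y$. Consequently $A_n y_n = (y_n - x)/\lambda \rightarrow (y - x)/\lambda$. Lemma~\ref{Lemma:Closed} shows that $y \in \dom A$ and $y - \lambda A y = x$.

Finally, suppose that $z \in \dom A \cap \overline{B}(x,r)$ and $z - \lambda A z = x$. By Corollary~\ref{Cor:Orbits},
\[
-\frac{d}{ds} \left( e^{-s} \varphi_{\lambda s}(z) \right) = e^{-s} \left( \varphi_{\lambda s}(z) + D\varphi_{\lambda s}(z)(x - z) \right).
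\]
Integration over $[0, K]$ gives $z = \Theta(z)$, and so $z = y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Apply Proposition~\ref{Prop:Resolvent} to the exact scheme, with $x = x_0$. It shows that $\dom A$ meets $\overline{B}(x_0, r)$ for all small $r$. Thus $\dom A$ is dense in $U$. It is invariant, and $A$ is closed, by Corollary~\ref{Cor:Orbits}. In particular (b) implies (c). Proposition~\ref{Prop:Chernoff} shows that (c) implies (a).

Assume (a), and let $z \in \dom A$. Apply Proposition~\ref{Prop:Resolvent} with $x_0 = z$ and $x = z - \lambda A z$, where $\lambda \leq \lambda_0$ is so small that $\lambda \abs{A z} \leq \eta$. By uniqueness, $y = z$. So $y_n \rightarrow z$ and $A_n y_n = (y_n - x)/\lambda \rightarrow A z$, which is (b).

If $\psi$ is another regular semiflow with generator $A$, its exact scheme satisfies (b). That scheme then converges both to $\varphi$ and to $\psi$, and hence $\psi = \varphi$.
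\end{proof}

By Lemma~\ref{Lemma:Closed}, when the conditions of the theorem hold, $\mc{G}$ is exactly the graph of $A$.

For groups, regularity follows from the smoothness of the individual maps, by a category argument of the type used in \cite{BM45,CM74}.

\begin{corollary}
\label{Cor:Groups}
Let $\set{\varphi_t : t \in \mathbb{R}}$ be a group of self-maps of $U$, with $\varphi_0 = \id$ and continuous orbits. Suppose that each $\varphi_t$ has a locally Lipschitz derivative; for example, it may be of class $C^2$. Then $\varphi$ is regular, and its generator is densely defined.
\end{corollary}

\begin{proof}
Fix $x$. For large integers $N$, let $E_N$ be the set of $t \in \mathbb{R}$ such that $\varphi_t$ is $N$-regular on $B(x, 1/N)$. These sets cover $\mathbb{R}$, and are closed by Lemma~\ref{Lemma:Basic}(d). By Baire's theorem one of them has an interior point $a$. Given $t_0$, write
\[
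\varphi_{t_0 + s} = \varphi_{t_0 - a} \circ \varphi_{a + s}.
\]
The first factor is $L$-regular, for some $L$, on a ball around $\varphi_a(x)$. That ball contains $\varphi_{a+s}(B(x, \rho))$ when $\abs{s}$ and $\rho$ are small. By the chain rule, the maps $\varphi_t$ with $t$ near $t_0$ form a family which is regular at $x$. Compactness of $[0,T]$ shows that $\varphi$ is regular, and Theorem~\ref{Thm:Main} applies.
\end{proof}

\begin{remark}
A Lipschitz condition on the maps themselves is not sufficient, as the following example of Webb's type \cite{Web70} shows. Let $X$ be the real space $C[0,1]$, let $p(\xi) = \min(\xi, 2 \xi)$, and put $\varphi_t(x) = p(t + p^{-1}(x))$. This is a semiflow of contractions of $X$. The functions $(\varphi_t(x) - x)/t$ converge pointwise to $1$ where $x \geq 0$, and to $2$ where $x < 0$. So no function which changes sign lies in $\dom A$, and $\dom A$ is not dense. We do not know whether, in Theorem~\ref{Thm:Main}, the Lipschitz condition on the derivatives can be weakened to equicontinuity.
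\end{remark}

\begin{remark}
A biholomorphic map $C$ transports generators and graph limits by $(y, v) \mapsto (C(y), DC(y) v)$, and preserves the convergence of schemes. So Theorem~\ref{Thm:Main} holds for all holomorphic semiflows and schemes on any domain which is biholomorphic to a bounded one. This includes the upper half-plane of a unital $C^\ast$-algebra, on which the transforms of operator-valued probability act. No normalization at infinity is required.
\end{remark}

\section{Limit theorems for holomorphic semiflows on convex domains}

\subsection{Preliminaries}

Let $\Omega \subset B(0, R)$ be a convex domain in a complex Banach space, and $\Hol(\Omega)$ the set of its holomorphic self-maps. The distance $d(x)$ from $x \in \overline{\Omega}$ to $\partial \Omega$ is a concave function, so the sets $\Omega_\delta = \set{x : d(x) \geq \delta}$, $\delta > 0$, are convex. If $f : \Omega \rightarrow X$ is holomorphic and $\abs{f} \leq R$, the Cauchy estimates give
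\begin{equation}
\label{Eq:Cauchy}
\norm{Df} \leq R/\delta, \qquad \norm{D^2 f} \leq 4 R/\delta^2 \qquad \text{on } \Omega_\delta.
\end{equation}
In particular $\Hol(\Omega)$ is equicontinuous.

We use three standard facts. A pointwise limit of uniformly bounded holomorphic maps is holomorphic. A uniformly bounded sequence of $X$-valued holomorphic functions on a plane domain converges everywhere if it converges on a set with an accumulation point in the domain (Vitali's theorem \cite{HP57}). Finally, if $f \in \Hol(\Omega)$ takes its values in some $\Omega_\delta$, then $f$ has a unique fixed point, and its iterates converge to that point (the Earle--Hamilton theorem \cite{EH70}).

\begin{lemma}
\label{Lemma:Harnack}
$ $
\begin{enumerate}
\item If $f \in \Hol(\Omega)$, $a \in \Omega$ and $\abs{b - a} < d(a)$, then
\[
d(f(b)) \geq \left( 1 - \frac{2 \abs{b - a}}{d(a)} \right) d(f(a)).
\]
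\item A holomorphic map from a domain into $\overline{\Omega}$ which takes one value in $\Omega$ takes all its values in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\overline{\Omega}$, $d$ is the infimum of the functions $\sup_\Omega \operatorname{Re} \ell - \operatorname{Re} \ell$ over the functionals $\ell$ of norm one. Composing any of them with a holomorphic map into $\overline{\Omega}$ gives a non-negative pluriharmonic function. Part (a) follows from Harnack's inequality on the disk of radius $d(a)$ centered at $a$ which passes through $b$. Part (b) follows from the minimum principle, applied to a functional supporting $\Omega$ at a boundary value of the map.
\end{proof}

The existence of the resolvents in the next lemma is well known \cite{RS96}. We also need their holomorphic dependence on $\lambda$, in a region which is the same for all the maps.

\begin{lemma}
\label{Lemma:Global}
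Let $g \in \Hol(\Omega)$ and $h > 0$. For $\lambda > 0$ and $x \in \Omega$, the equation
\[
y - \frac{\lambda}{h} (g(y) - y) = x
\]
has a unique solution $y = J^{g,h}_\lambda(x)$ in $\Omega$, and $J^{g,h}_\lambda \in \Hol(\Omega)$. For fixed $x$, the solution extends to an $\Omega$-valued holomorphic function of $\lambda$ on an open sector around $(0, \infty)$ which does not depend on $g$ or $h$.
\end{lemma}

\begin{proof}
The solutions are the fixed points of $\Gamma(y) = x + \theta (g(y) - x)$, where $\theta = \lambda/(\lambda + h)$. Let $c = d(x)/(8 R) \leq 1/8$. Take $\lambda_1 > 0$ and a complex $\lambda$ with $\abs{\lambda - \lambda_1} < c \lambda_1$. For $\theta_1 = \lambda_1/(\lambda_1 + h)$,
\[
\abs{\theta - \theta_1} = (1 - \theta_1) \frac{\abs{\lambda - \lambda_1}}{\abs{\lambda + h}} \leq 2 c (1 - \theta_1).
\]
By concavity, $d(x + \theta_1 (g(y) - x)) \geq (1 - \theta_1) d(x)$. Since $\abs{g(y) - x} \leq 2R$, the map $\Gamma$ takes its values in $\Omega_\delta$ with $\delta = (1 - \theta_1) d(x)/2$. By the Earle--Hamilton theorem it has a unique fixed point, equal to $\lim_j \Gamma^j(x)$. These iterates are uniformly bounded. They are holomorphic in $x$ for each $\lambda > 0$, and in $\lambda$ for each $x$.
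\end{proof}

\subsection{Main results}

We first compare the iterates of a map with the iterates of its resolvent. The rate is that of Crandall and Liggett \cite{CL71a}. Their argument requires contractions for the norm. Instead we pass to composition operators, as in \cite{AW14,DN96}, and show that composition with the nonlinear resolvent agrees to second order with the resolvent of the composition operator.

\begin{proposition}
\label{Prop:Comparison}
For $\delta, V, T > 0$ there are $C, \delta', \lambda_0 > 0$ with the following property. Let $g \in \Hol(\Omega)$, $0 < h \leq \lambda \leq \lambda_0$ and $J = J^{g,h}_\lambda$. If $y \in \Omega_\delta$ and $\abs{g(y) - y} \leq h V$, then for $0 \leq t \leq T$,
\[
J^{\fl{t/\lambda}}(y) \in \Omega_{\delta'} \qquad \text{and} \qquad \abs{J^{\fl{t/\lambda}}(y) - g^{\fl{t/h}}(y)} \leq C \sqrt{\lambda}.
\]
\end{proposition}

\begin{proof}
The constants $C_i$, and the smallness requirements on $\lambda$, depend only on $\delta$, $V$, $T$ and $R$. Let $v = (g(y) - y)/h$. For small $\lambda$ the points $y - \lambda v$ and $g(y)$ lie in $\Omega_{\delta/2}$, and $y = J(y - \lambda v)$. By \eqref{Eq:Cauchy},
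\begin{equation}
\label{Eq:Speed}
\abs{J(y) - y} \leq C_1 \lambda, \qquad \abs{g^{j+1}(y) - g^j(y)} \leq C_1 h \quad (j \geq 0).
\end{equation}
Let $y_i = J^i(y)$, and assume that $C_1 \lambda \leq \delta/4$. Apply \eqref{Eq:Cauchy} and Lemma~\ref{Lemma:Harnack}(a) to the map $J^i$ and the points $y$ and $J(y)$. This gives
\[
\abs{y_{i+1} - y_i} \leq C_2 \lambda, \qquad d(y_{i+1}) \geq (1 - 2 C_1 \lambda/\delta) \, d(y_i).
\]
Hence $d(y_i) \geq 2 \delta'$ for $i \lambda \leq T$, where $2 \delta' = \delta e^{-4 C_1 T/\delta}$.

Let $\theta = \lambda/(\lambda + h) \geq 1/2$. Then
\[
y_{i+1} = \theta g(y_{i+1}) + (1 - \theta) y_i, \qquad \abs{g(y_{i+1}) - y_i} \leq 2 C_2 \lambda.
\]
So for small $\lambda$ and $i \lambda \leq T$, the segment from $y_i$ to $g(y_{i+1})$ lies in $\Omega_{\delta'}$.

For a holomorphic $f : \Omega \rightarrow X$ with $\abs{f} \leq R$, define
\[
P f = (1 - \theta) \sum_{j=0}^\infty \theta^j f \circ g^j.
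\]
This function is again holomorphic and bounded by $R$, and $P f - \theta (P f) \circ g = (1 - \theta) f$. Apply Lemma~\ref{Lemma:Basic}(b) to $P f$ on the segment above, using \eqref{Eq:Cauchy}. We get
\[
\abs{P f(y_{i+1}) - \theta P f(g(y_{i+1})) - (1 - \theta) P f(y_i)} \leq (1 - \theta) C_3 \lambda^2.
\]
Dividing by $1 - \theta$,
\[
\abs{f(y_{i+1}) - P f(y_i)} \leq C_3 \lambda^2.
\]
Now let $N = \fl{t/\lambda}$, take $f = P^{N-1-i}(\id)$, and sum over $i < N$. The result is
\[
\abs{y_N - P^N(\id)(y)} \leq C_3 T \lambda.
\]

Finally, $P^N(\id)(y)$ is the expectation of $g^S(y)$, where $S$ is a sum of $N$ independent geometric random variables, each of mean $m = \lambda/h$ and variance $m (m+1) \leq 2 m^2$. By \eqref{Eq:Speed},
\[
\abs{P^N(\id)(y) - g^{\fl{t/h}}(y)} \leq C_1 h \, \mathbb{E} \abs{S - \fl{t/h}} \leq C_1 (\lambda \sqrt{2 N} + \lambda).
\]
Since $N \lambda \leq T$, the estimate follows.
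\end{proof}

\begin{theorem}
\label{Thm:Convex}
Let $(g_n, k_n)$ be a scheme with $g_n \in \Hol(\Omega)$ and graph limit $\mc{G}$, and let $J^{(n)}_\lambda = J_\lambda^{g_n, h_n}$ be the resolvents of $A_n$. The following are equivalent:
\begin{enumerate}
\item The scheme converges to some semiflow $\varphi$ on $\Omega$;
\item The set $\set{y : (y, v) \in \mc{G}}$ is dense in $\Omega$, and for every $\lambda > 0$, the closure of $\set{y - \lambda v : (y,v) \in \mc{G}}$ contains $\Omega$;
\item For all $\lambda > 0$ and $x \in \Omega$, $J^{(n)}_\lambda(x)$ converges to a point $J_\lambda(x) \in \Omega$, and $J_\lambda(x) \rightarrow x$ as $\lambda \downarrow 0$.
\end{enumerate}
In this case $\varphi_t$ and $J_\lambda$ are holomorphic, $\mc{G}$ is the graph of the generator $A$ of $\varphi$, and $J_\lambda(x)$ is the unique solution of $y - \lambda A y = x$. Moreover, $J_\lambda^{\fl{t/\lambda}}(x) \rightarrow \varphi_t(x)$ as $\lambda \downarrow 0$, uniformly for $t$ in bounded intervals.
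\end{theorem}

\begin{proof}
We start with an observation. Suppose that $(y, v) \in \mc{G}$, with approximating sequence $y_n$, and that $x = y - \lambda v \in \Omega$. Then $x_n = y_n - \lambda A_n y_n \rightarrow x$, and $y_n = J^{(n)}_\lambda(x_n)$ for large $n$. By equicontinuity,
\begin{equation}
\label{Eq:Observation}
J^{(n)}_\lambda(y - \lambda v) \rightarrow y.
\end{equation}

Assume (b). By \eqref{Eq:Observation}, $J^{(n)}_\lambda$ converges on a dense subset of $\Omega$, and therefore everywhere. The limit $J_\lambda$ is holomorphic, and maps into $\Omega$ by Lemma~\ref{Lemma:Harnack}(b). For $(y,v) \in \mc{G}$ and small $\lambda$ we have $J_\lambda(y - \lambda v) = y$, so that $J_\lambda(y) \rightarrow y$. By density and equicontinuity, this holds on all of $\Omega$. This proves (c). Conversely, if (c) holds, then
\begin{equation}
\label{Eq:Pairs}
\left( J_\lambda(x), \frac{J_\lambda(x) - x}{\lambda} \right) \in \mc{G}
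\end{equation}
for all $x$ and $\lambda$, which implies (b).

Assume (a), and fix $x \in \Omega$. Apply Proposition~\ref{Prop:Resolvent} with $x_0 = x$. By the uniqueness in Lemma~\ref{Lemma:Global}, the points $y_n$ it provides are $J^{(n)}_\lambda(x)$. So for every small $r$ and all sufficiently small $\lambda$, these points converge to a limit in $\overline{B}(x, r)$. By Lemma~\ref{Lemma:Global} and Vitali's theorem, they converge for all $\lambda$ in a sector containing $(0, \infty)$. The limit is holomorphic in $\lambda$, and lies in $\Omega$ by Lemma~\ref{Lemma:Harnack}(b). This proves (c).

Assume (c). Consider a point $x = J_\mu(w)$, with $w \in \Omega$ and $\mu > 0$; such points are dense in $\Omega$. The points $y_n = J^{(n)}_\mu(w)$ converge to $x$, and $\abs{A_n y_n} \leq 2 R/\mu$. For fixed $\lambda$ and $N$, equicontinuity gives $(J^{(n)}_\lambda)^N(y_n) \rightarrow J_\lambda^N(x)$, and also $g_n^j(y_n) - g_n^j(x) \rightarrow 0$ uniformly in $j$. Apply Proposition~\ref{Prop:Comparison} with $\delta = d(x)/2$ and $V = 2R/\mu$. For all small $\lambda$,
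\[
\limsup_{n \rightarrow \infty} \ \sup_{t \leq T} \abs{g_n^{\fl{t/h_n}}(x) - J_\lambda^{\fl{t/\lambda}}(x)} \leq C \sqrt{\lambda}.
\]
It follows that $g_n^{\fl{t/h_n}}(x)$ as $n \rightarrow \infty$, and $J_\lambda^{\fl{t/\lambda}}(x)$ as $\lambda \downarrow 0$, converge uniformly on $[0,T]$ to a common limit $\varphi_t(x)$. This limit lies in $\Omega_{\delta'}$, and is Lipschitz in $t$ by \eqref{Eq:Speed}.

By equicontinuity, both convergence statements and the continuity in $t$ extend to every $x \in \Omega$. Each $\varphi_t$ is holomorphic, and maps into $\Omega$ by Lemma~\ref{Lemma:Harnack}(b). The integer $\fl{(s+t)/h_n}$ differs from $\fl{s/h_n} + \fl{t/h_n}$ by at most one. So uniform convergence and equicontinuity give $\varphi_{s+t} = \varphi_s \circ \varphi_t$. This proves (a), together with the exponential formula.

By Theorem~\ref{Thm:Main} and Lemma~\ref{Lemma:Closed}, $\mc{G}$ is the graph of $A$. Then $J_\lambda(x)$ solves $y - \lambda A y = x$ by \eqref{Eq:Pairs}, and it is the only solution by \eqref{Eq:Observation}.
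\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:HY}]
Let $A$ generate a holomorphic semiflow. Theorem~\ref{Thm:Convex}, applied to the exact scheme, gives both conditions and the exponential formula. In particular the semiflow is unique.

Conversely, suppose $A$ satisfies the two conditions, and consider the scheme $g_n = J_{1/n}$, $k_n = n$. If $y \in \dom A$, then for large $n$ the point $y_n = y - \frac{1}{n} A y$ lies in $\Omega$, and $g_n(y_n) = y$. So $A_n y_n = A y$, and $\mc{G}$ contains the graph of $A$. Therefore condition (b) of Theorem~\ref{Thm:Convex} holds, and $\mc{G}$ is the graph of the generator $\tilde{A}$ of a holomorphic semiflow.

It remains to see that the extension $\tilde{A}$ equals $A$. Let $y \in \dom \tilde{A}$, and choose $\lambda$ so small that $x = y - \lambda \tilde{A} y \in \Omega$. Both $y$ and the point $J_\lambda(x) \in \dom A$ solve $z - \lambda \tilde{A} z = x$. By uniqueness they coincide, and $y \in \dom A$.
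\end{proof}

\begin{corollary}
Let $A$ and $B$ generate holomorphic semiflows $\varphi$ and $\psi$ on $\Omega$. Suppose that $\dom A \cap \dom B$ is dense in $\Omega$, and that for every $\lambda > 0$, the closure of the range of $\id - \lambda (A + B)$ contains $\Omega$. Then the closure of $A + B$ generates a holomorphic semiflow $\chi$, and
\[
\left( \varphi_{1/n} \circ \psi_{1/n} \right)^{\fl{n t}}(x) \rightarrow \chi_t(x)
\]
for every $x \in \Omega$, uniformly for $t$ in bounded intervals.
\end{corollary}

\begin{proof}
For $y \in \dom A \cap \dom B$, Lemma~\ref{Lemma:Basic}(a) gives
\[
\varphi_h(\psi_h(y)) = \varphi_h(y) + h \, D\varphi_h(y) B y + o(h) = y + h (A y + B y) + o(h).
\]
So the graph limit of the scheme $g_n = \varphi_{1/n} \circ \psi_{1/n}$, $k_n = n$, contains the graph of $A + B$, and Theorem~\ref{Thm:Convex} applies. The generator $G$ of the limit is a closed extension of $A + B$. Given $y \in \dom G$, choose $\lambda$ with $x = y - \lambda G y \in \Omega$, and approximate $x$ by points $x_i = y_i - \lambda (A + B) y_i$. By continuity of the resolvent of $G$, $y_i \rightarrow y$, and then $(A + B) y_i \rightarrow G y$. Thus $G$ is the closure of $A + B$.
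\end{proof}

\begin{remark}
When $X$ is finite-dimensional, the graph limit can be replaced by an ordinary limit. By Montel's theorem, both limits in Theorem~\ref{Thm:Convex}(c) are then locally uniform. So for small $\lambda$ and large $n$, the maps $J^{(n)}_\lambda$ have local inverses on a fixed ball around any given point, and these inverses converge uniformly. They are equal to $\id - \lambda A_n$. Hence a scheme converges to $\varphi$ if and only if $k_n(g_n - \id) \rightarrow A$ uniformly on compact sets, which is the form of the criterion in \cite{AW14}.
\end{remark}

\end{document}
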